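\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\h}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{Boundedness and H\"older continuity for nonlinear fractional equations
in the Heisenberg group from a single level set estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local boundedness and H\"older estimates of
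Manfredini, Palatucci, Piccinini and Polidoro for equations of fractional
$p$-Laplace type in the Heisenberg group. Both follow from one elementary
inequality, which retains only the interaction between a superlevel set and its
complement. The proof needs no Sobolev or Poincar\'e inequality, no logarithmic
lemma, and no superlinear iteration of De~Giorgi or Moser type. It covers all
$s\in(0,1)$ and $p>1$ at once, and allows measurable coefficients.

\medskip\noindent
\textbf{Keywords:} fractional $p$-Laplacian, Heisenberg group, local
boundedness, H\"older continuity, nonlocal tail.

\noindent\textbf{MSC:} 35B45, 35B65, 35R03, 35R11, 47G20.
\end{abstract}

\section{Introduction}

This paper gives a simple proof of the interior regularity of weak solutions to
\begin{equation}\label{eq:problem}
\mathcal Lu=f\quad\text{in }\Omega,
\end{equation}
where $\Omega$ is a bounded open subset of the Heisenberg group $\h$, the datum
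$f=f(\cdot,u(\cdot))$ is locally bounded, and
\[
\mathcal Lu(\xi)=\mathrm{P.V.}\int_{\h}|u(\xi)-u(\eta)|^{p-2}
\big(u(\xi)-u(\eta)\big)K(\xi,\eta)\dd\eta .
\]
Here $s\in(0,1)$, $p\in(1,\infty)$, and the measurable kernel $K$ satisfies
\begin{equation}\label{eq:kernel}
\Lambda^{-1}d(\xi,\eta)^{-Q-sp}\le K(\xi,\eta)\le\Lambda\, d(\xi,\eta)^{-Q-sp}
\end{equation}
for some $\Lambda\ge1$, where $d$ is the gauge distance and $Q=2n+2$. The model
case is $K(\xi,\eta)=d_{\rm o}(\eta^{-1}\circ\xi)^{-Q-sp}$, with $d_{\rm o}$ a
fixed homogeneous norm. For this kernel, local boundedness and H\"older
continuity are the main results of Manfredini, Palatucci, Piccinini and
Polidoro~\cite{MPPP}.

Their proof follows the Euclidean scheme of Di~Castro, Kuusi and
Palatucci~\cite{DKP}. A Caccioppoli inequality and the Sobolev embedding drive
De~Giorgi's iteration, and a logarithmic lemma combined with a Poincar\'e
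inequality starts the decay of the oscillation. Several alternatives are known
in the Euclidean setting. Cozzi~\cite{Coz} removed the logarithmic lemma by
means of an additional ``good term'' in the Caccioppoli inequality, which goes
back to Caffarelli, Chan and Vasseur~\cite{CCV}; Liao~\cite{Lia} did the same
for parabolic equations. Other proofs of H\"older continuity use a continuous
iteration~\cite{APT}, local clustering~\cite{CDI} or, for $sp\ge1$, an
isoperimetric inequality~\cite{CSP}. General growth conditions are treated
in~\cite{FZ} for the Heisenberg group and in~\cite{Sch} for metric measure
spaces. All these works rely at some point on a Sobolev inequality and on
De~Giorgi's iteration. The barrier arguments of~\cite{Sil,Lin,IMS} are of a
different nature: they start from bounded solutions, and they require the
operator to be bounded on a barrier, which~\eqref{eq:kernel} does not guarantee.

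As in~\cite{DKP,MPPP}, long-range effects are measured by
\[
\Tail(v;\xi_0,r):=\bigg(r^{sp}\int_{\h\setminus B_r(\xi_0)}
\frac{|v(\eta)|^{p-1}}{d(\xi_0,\eta)^{Q+sp}}\dd\eta\bigg)^{\frac1{p-1}} .
\]
We prove the following two theorems.

\begin{theorem}[\textbf{Local boundedness}]\label{thm:bdd}
Let $u\in W^{s,p}(\h)$ be a weak subsolution to~\eqref{eq:problem}, and let
$B_r=B_r(\xi_0)\subset\Omega$. For every $\delta\in(0,1]$,
\[
\sup_{B_{r/2}}u\le\delta\Tail(u_+;\xi_0,r/2)
+c\,\delta^{-\frac{(p-1)Q}{sp^2}}\bigg(\fint_{B_r}u_+^p\dd\xi\bigg)^{\frac1p}
+\delta\big(r^{sp}\|f\|_{L^\infty(B_r)}\big)^{\frac1{p-1}},
\]
where $c=c(n,s,p,\Lambda)$.
\end{theorem}

\begin{theorem}[\textbf{H\"older continuity}]\label{thm:holder}
Every weak solution $u\in W^{s,p}(\h)$ to~\eqref{eq:problem} is locally H\"older
continuous in $\Omega$. There are $\alpha\in(0,sp/(p-1))$ and $c$, depending
only on $n,s,p,\Lambda$, such that, if $B_{2r}=B_{2r}(\xi_0)\subset\Omega$ and
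$0<\rho<r$, then
\[
\osc_{B_\rho(\xi_0)}u\le c\Big(\frac\rho r\Big)^{\alpha}
\bigg[\Tail(u;\xi_0,r)+\bigg(\fint_{B_{2r}}|u|^p\dd\xi\bigg)^{\frac1p}
+\big(r^{sp}\|f\|_{L^\infty(B_{2r})}\big)^{\frac1{p-1}}\bigg].
\]
\end{theorem}

These are Theorems~1.1 and~1.2 of~\cite{MPPP}, with one necessary correction.
There the additive terms in $f$ are absent, and the constants are instead
allowed to depend on $\|f\|_{L^\infty}$. For $f=0$ the two formulations
coincide. For $f\ne0$ the estimates are false without an additive term, as
Remark~\ref{rem:datum} shows.

\medskip
The equation enters the proofs only through the next lemma. To state it, put
$\kappa:=sp/(p-1)$ and, for a given number $F\ge0$,
\begin{align*}
A(v;\xi,r)&:=\bigg(\fint_{B_r(\xi)}|v|^p\dd\eta\bigg)^{\frac1p},\\
N(v;\xi,r)&:=A(v;\xi,r)+\Tail(v;\xi,r)+r^\kappa F^{\frac1{p-1}} .
\end{align*}

\begin{lemma}[\textbf{Level set estimate}]\label{lem:key}
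Let $u$ be a weak subsolution to~\eqref{eq:problem}, with $|f|\le F$ in
$B_r=B_r(\xi_0)\subset\Omega$. Let $k\in\R$, $h\ge0$ and $\nu\in(0,1/2]$ satisfy
\[
|B_r\cap\{u>k-h\}|\le\nu|B_r| .
\]
Then, with $w:=(u-k)_+$ and $c=c(n,s,p,\Lambda)$,
\begin{equation}\label{eq:key}
\fint_{B_{r/2}}w\,(w+h)^{p-1}\dd\xi\le c\,\nu^{\frac{sp}Q}N(w;\xi_0,r)^p .
\end{equation}
\end{lemma}

The lemma is used twice.
\begin{itemize}
\item With $h=0$ and $\nu$ small, it shows that $N$ can be halved by raising the
level in proportion to $N$ and shrinking the ball by a fixed factor. Summing a
geometric series bounds $u$ at the center of the ball. The dependence on
$\delta$ in Theorem~\ref{thm:bdd} comes from the choice of the initial radius.
\item With $\nu=1/2$ and $h$ comparable to the oscillation, it shows that $w$ is
much smaller on average than its supremum bound. Theorem~\ref{thm:bdd} then
reduces the oscillation.
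\end{itemize}

Several ingredients are borrowed. The test function is the usual one. The
interaction that we retain is the source of the good term of~\cite{CCV,Coz};
see in particular the proof of~\cite[Proposition~2.1]{Lia}. We bound it from
below by observing that a point interacts strongly with the complement of a
small set. This observation also underlies the proof of the fractional Sobolev
inequality by Savin and Valdinoci~\cite{SV}; see~\cite[Lemma~6.1]{DPV}. Raising
the level along balls that shrink to a point is the method of Kilpel\"ainen and
Mal\'y~\cite{KM}, and sums of an average and a tail are iterated across scales
by Kuusi, Mingione and Sire~\cite{KMS}. The half-measure alternative in
Section~\ref{sec:holder} is De~Giorgi's.

The point of this paper is that the retained interaction is enough on its own,
for boundedness as well as for continuity. The rest of the energy can be
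discarded, so no estimate of the Gagliardo seminorm of $u$ and no embedding
theorem is needed. The cases $sp<Q$, $sp=Q$ and $sp>Q$ are not distinguished,
the cut-off is always between a ball and its half, and no tail is summed over
annuli. The argument is purely nonlocal: unlike~\cite{Coz}, it does not give
constants that are stable as $s\to1$. Such stability is not claimed
in~\cite{MPPP} either.

\medskip
\emph{Plan of the paper.} Section~\ref{sec:prelim} fixes the setting and
compares the values of $N$ on two balls. Sections~\ref{sec:key},
\ref{sec:bdd} and~\ref{sec:holder} prove Lemma~\ref{lem:key},
Theorem~\ref{thm:bdd} and Theorem~\ref{thm:holder}, in this order.

\section{Preliminaries}\label{sec:prelim}

The letter $c$ stands for positive constants depending only on $n,s,p,\Lambda$.
Suprema and oscillations are essential ones.

\subsection{The Heisenberg group}

The group $\h$ is $\R^n\times\R^n\times\R$ with the product
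\[
(x,y,t)\circ(x',y',t')=\big(x+x',\,y+y',\,
t+t'+2\langle y,x'\rangle-2\langle x,y'\rangle\big),
\]
the dilations $\Phi_\lambda(x,y,t)=(\lambda x,\lambda y,\lambda^2t)$ and the
gauge $|(x,y,t)|_{\h}=((|x|^2+|y|^2)^2+t^2)^{1/4}$. The function
$d(\xi,\eta):=|\eta^{-1}\circ\xi|_{\h}$ is a distance~\cite{Cyg}, and its balls
have Lebesgue measure $|B_r(\xi)|=|B_1|r^Q$. Hence, for $\gamma>0$,
\begin{equation}\label{eq:polar}
\int_{B_r(\xi)}\frac{\mathrm d\eta}{d(\xi,\eta)^{Q-\gamma}}
=\frac{Q|B_1|}{\gamma}\,r^{\gamma},\qquad
\int_{\h\setminus B_r(\xi)}\frac{\mathrm d\eta}{d(\xi,\eta)^{Q+\gamma}}
=\frac{Q|B_1|}{\gamma}\,r^{-\gamma}.
\end{equation}
Since the measure is doubling, Lebesgue's differentiation theorem
holds~\cite[Theorem~1.8]{Hei}: if $u\in L^1_{\rm loc}$, then
$\fint_{B_r(\xi)}u\to u(\xi)$ as $r\to0$ for almost every $\xi$. We call such
$\xi$ Lebesgue points. Every homogeneous norm is comparable to the
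gauge~\cite[Proposition~5.1.4]{BLU}, so the kernels of~\cite{MPPP}
satisfy~\eqref{eq:kernel}.

\subsection{The setting of the problem}

The space $W^{s,p}(\h)$ consists of those $u\in L^p(\h)$ for which
$|u(\xi)-u(\eta)|^pd(\xi,\eta)^{-Q-sp}$ is integrable on $\h\times\h$, and
$W^{s,p}_0(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in it. By
mollification, $W^{s,p}_0(\Omega)$ contains every function of $W^{s,p}(\h)$
with compact support in $\Omega$. We normalize the weak formulation as
in~\cite{MPPP}.

\begin{definition}
A function $u\in W^{s,p}(\h)$ is a \emph{weak subsolution}
to~\eqref{eq:problem} if
\begin{equation}\label{eq:weak}
\iint_{\h\times\h}|u(\xi)-u(\eta)|^{p-2}\big(u(\xi)-u(\eta)\big)
\big(\psi(\xi)-\psi(\eta)\big)K(\xi,\eta)\dd\xi\dd\eta\le\int_\Omega f\psi\dd\xi
\end{equation}
for every nonnegative $\psi\in W^{s,p}_0(\Omega)$ with compact support in
$\Omega$. It is a \emph{weak solution} if equality always holds.
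\end{definition}

The left-hand side converges absolutely by H\"older's inequality. It does not
change if $K$ is replaced by its symmetric part, so we assume $K$ symmetric.
The exterior Dirichlet condition imposed in~\cite{MPPP} plays no role. We
regard $f$ as a function of $\xi$ alone. Since~\eqref{eq:weak} involves only
differences of $u$, we also allow $u$ to differ from an element of
$W^{s,p}(\h)$ by a constant; all proofs below apply to such functions. Thus
$u-k$ is a subsolution whenever $u$ is. If $u$ is a solution, then $-u$ is a
solution with datum $-f$.

By H\"older's inequality and~\eqref{eq:polar}, $N(v;\xi,r)$ is finite for
$v\in L^p+L^\infty$. It is nondecreasing in $|v|$ and, for constants $b\ge0$,
\begin{equation}\label{eq:addconst}
N(|v|+b;\xi,r)\le c\big(N(v;\xi,r)+b\big).
\end{equation}

\begin{lemma}[\textbf{Change of ball}]\label{lem:ball}
If $\xi\in B_{r/2}(\xi_0)$ and $0<\sigma\le1/2$, then
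\begin{equation}\label{eq:ball}
N(v;\xi,\sigma r)\le c\,\sigma^{-Q/p}A(v;\xi_0,r)+c\,\sigma^\kappa N(v;\xi_0,r).
\end{equation}
In particular,
\begin{equation}\label{eq:half}
N(v;\xi_0,r/2)\le c\,N(v;\xi_0,r).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=\sigma r$ and $B_r=B_r(\xi_0)$. Since $B_\rho(\xi)\subset B_r$, we
have $A(v;\xi,\rho)\le\sigma^{-Q/p}A(v;\xi_0,r)$. The term containing $F$ scales
by $\sigma^\kappa$. Finally, $\Tail(v;\xi,\rho)^{p-1}=\int|v|^{p-1}\dd\mu$,
where $\mu$ has density $\rho^{sp}d(\xi,\cdot)^{-Q-sp}$ outside $B_\rho(\xi)$
and zero inside. This density is at most $\rho^{-Q}$, and the total mass is
$c$. By H\"older's inequality,
\[
\int_{B_r}|v|^{p-1}\dd\mu\le c\bigg(\rho^{-Q}\int_{B_r}|v|^p\dd\eta
\bigg)^{\frac{p-1}p}=c\big(\sigma^{-Q/p}A(v;\xi_0,r)\big)^{p-1}.
\]
For $\eta\notin B_r$ we have $d(\xi,\eta)\ge d(\xi_0,\eta)/2$, so the integral
over $\h\setminus B_r$ is at most $c\big(\sigma^\kappa\Tail(v;\xi_0,r)\big)^{p-1}$.
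\end{proof}

The following example is not used in the proofs.

\begin{remark}[\textbf{The terms in $f$ cannot be dropped}]\label{rem:datum}
Take $p=2$, $s<1/2$, $K=d^{-Q-2s}$ and $U(\xi)=(1-|\xi|_{\h})_+$. As $U$ is
Lipschitz with compact support, the integral
$V(\xi):=2\int(U(\xi)-U(\eta))K(\xi,\eta)\dd\eta$ converges absolutely, and $V$
is bounded and vanishes at infinity. The function
$u_\lambda=\lambda^{2s}\,U\circ\Phi_{1/\lambda}$ is a weak solution in
$\Omega=B_3(0)$ with datum $f_\lambda=V\circ\Phi_{1/\lambda}$. For small
$\lambda$, the norm $\|f_\lambda\|_{L^\infty(B_1)}=\|V\|_{L^\infty(\h)}$ does not
depend on $\lambda$, and $u_\lambda=0$ outside $B_{1/2}$. Moreover,
\[
\sup_{B_{1/2}}u_\lambda=\osc_{B_\lambda}u_\lambda=\lambda^{2s},
\qquad\|u_\lambda\|_{L^2(\h)}=c\,\lambda^{2s+Q/2}.
\]
Letting $\lambda\to0$, with $r=1$ and $\rho=\lambda$, we see that both theorems
fail without their last terms, even if the constants depend on
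$\|f\|_{L^\infty}$.
\end{remark}

\section{Proof of the level set estimate}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $N=N(w;\xi_0,r)$, so that
\begin{equation}\label{eq:byN}
\int_{B_r}w^p\le cr^QN^p,\qquad\int_{B_r}w\le cr^QN,\qquad F\le r^{-sp}N^{p-1}.
\end{equation}
The cut-off $\phi:=\min\{1,(3-4d(\cdot,\xi_0)/r)_+\}$ equals $1$ in $B_{r/2}$,
vanishes outside $B_{3r/4}$, and satisfies
$|\phi(\xi)-\phi(\eta)|\le\min\{1,4d(\xi,\eta)/r\}$. By~\eqref{eq:polar},
\begin{equation}\label{eq:cutoff}
\int_{\h}|\phi(\xi)-\phi(\eta)|^pK(\xi,\eta)\dd\eta\le cr^{-sp}
\qquad\text{for all }\xi .
\end{equation}
The function $\psi:=w\phi^p$ is admissible in~\eqref{eq:weak}, by
\eqref{eq:cutoff} and the bound
$|\psi(\xi)-\psi(\eta)|\le|u(\xi)-u(\eta)|+p\,w(\xi)|\phi(\xi)-\phi(\eta)|$,
used for $\xi\in B_r$. On $D:=\{(\xi,\eta):u(\xi)>u(\eta)\}$ put
\[
G(\xi,\eta):=\big(u(\xi)-u(\eta)\big)^{p-1}\big(\psi(\xi)-\psi(\eta)\big).
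\]
By symmetry, \eqref{eq:weak} and~\eqref{eq:byN} give
\begin{equation}\label{eq:tested}
\iint_DGK\le\frac F2\int_{B_r}w\le cr^{Q-sp}N^p .
\end{equation}
We split $D$ into three parts.

\medskip\noindent
\emph{The part $D_1$, where $u(\eta)>k$ and $\xi\in B_r$.}
Here $G=(a-b)^{p-1}(ax^p-by^p)$, with $a=w(\xi)>b=w(\eta)>0$, $x=\phi(\xi)$ and
$y=\phi(\eta)$. If $G<0$, then $x<y$ and
\[
0<by^p-ax^p=a(y^p-x^p)-(a-b)y^p\le y^{p-1}\big[pa(y-x)-(a-b)y\big].
\]
Thus $(a-b)y\le pa(y-x)$, and
$-G\le\big((a-b)y\big)^{p-1}pa(y-x)\le\big(pa(y-x)\big)^p$. In all cases,
therefore, $G\ge-p^pw(\xi)^p|\phi(\xi)-\phi(\eta)|^p$. By~\eqref{eq:cutoff}
and~\eqref{eq:byN},
\begin{equation}\label{eq:D1}
\iint_{D_1}GK\ge-cr^{Q-sp}N^p .
\end{equation}

\medskip\noindent
\emph{The part $D_2$, where $u(\eta)>k$ and $\xi\notin B_r$.}
Here $G\ge-w(\xi)^{p-1}\psi(\eta)$. If $\psi(\eta)\ne0$, then
$\eta\in B_{3r/4}$ and $d(\xi,\eta)\ge d(\xi,\xi_0)/4$. Hence
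\begin{equation}\label{eq:D2}
\iint_{D_2}GK\ge-cr^{-sp}\Tail(w;\xi_0,r)^{p-1}\int_{B_r}w\ge-cr^{Q-sp}N^p .
\end{equation}

\medskip\noindent
\emph{The part $D_3$, where $u(\eta)\le k$.}
Here $\psi(\eta)=0$, so $G\ge0$. Put $\theta:=(2\nu)^{1/Q}\le1$, and fix
$\xi\in B_{r/2}$ with $w(\xi)>0$. The point $\xi$ lies in a ball $B\subset B_r$
of radius between $\theta r$ and $2\theta r$: take $B=B_{\theta r}(\xi)$ if
$\theta\le1/2$, and $B=B_r$ otherwise. Since $|B|\ge2\nu|B_r|$, the set
$E:=B\cap\{u\le k-h\}$ has measure at least $\nu|B_r|=\frac12|B_1|(\theta r)^Q$.
For $\eta\in E$ we have
\[
(\xi,\eta)\in D_3,\qquad G(\xi,\eta)\ge w(\xi)\big(w(\xi)+h\big)^{p-1},
\qquad d(\xi,\eta)\le4\theta r .
\]
Integrating first over $\eta\in E$ and then over $\xi$, we obtain
\begin{equation}\label{eq:D3}
\iint_{D_3}GK\ge\frac{1}{c\,(\theta r)^{sp}}\int_{B_{r/2}}w\,(w+h)^{p-1}\dd\xi .
\end{equation}
Inserting \eqref{eq:D1}--\eqref{eq:D3} into~\eqref{eq:tested}
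gives~\eqref{eq:key}.
\end{proof}

\section{Proof of the local boundedness}\label{sec:bdd}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Fix any $F\ge\|f\|_{L^\infty(B_r)}$; we may assume that this norm is finite. We
claim that there are $\sigma\in(0,1/4]$ and $H\ge2$, depending only on
$n,s,p,\Lambda$, such that, for every ball $B_\rho(\xi)\subset B_r$, every
$k\in\R$ and every $a>0$,
\begin{equation}\label{eq:step}
N\big((u-k)_+;\xi,\rho\big)\le a\quad\Longrightarrow\quad
N\big((u-k-Ha)_+;\xi,\sigma\rho\big)\le\frac a2 .
\end{equation}
Indeed, $w:=(u-k-Ha)_+$ satisfies $N(w;\xi,\rho)\le a$, and Chebyshev's
inequality gives $|B_\rho(\xi)\cap\{w>0\}|\le H^{-p}|B_\rho(\xi)|$.
Lemma~\ref{lem:key}, with $h=0$ and $\nu=H^{-p}$, yields
$A(w;\xi,\rho/2)\le cH^{-sp/Q}a$. By~\eqref{eq:ball} in $B_{\rho/2}(\xi)$
and~\eqref{eq:half},
\[
N(w;\xi,\sigma\rho)\le c\big(\sigma^{-Q/p}H^{-sp/Q}+\sigma^\kappa\big)a .
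\]
Choosing first $\sigma$ small and then $H$ large proves~\eqref{eq:step}.

Now let $\xi\in B_{r/2}$ be a Lebesgue point of $u$, let $0<\rho\le r/2$, and
let $a>N(u_+;\xi,\rho)$. Put $k_j:=2Ha(1-2^{-j})$, so that $k_0=0$ and
$k_{j+1}=k_j+H2^{-j}a$. By~\eqref{eq:step} and induction,
$N((u-k_j)_+;\xi,\sigma^j\rho)\le2^{-j}a$ for all $j\ge0$. Hence
\[
u(\xi)=\lim_{j\to\infty}\fint_{B_{\sigma^j\rho}(\xi)}u\dd\eta
\le\lim_{j\to\infty}\big(k_j+2^{-j}a\big)=2Ha ,
\]
and therefore $u(\xi)\le2H\,N(u_+;\xi,\rho)$.

Finally, take $\rho=\lambda\delta^{1/\kappa}r$ and apply~\eqref{eq:ball}. If
$\lambda=\lambda(n,s,p,\Lambda)\in(0,1/2]$ is small enough, we get
\begin{equation}\label{eq:sup}
\sup_{B_{r/2}}u\le c\,\delta^{-\frac Q{p\kappa}}A(u_+;\xi_0,r)
+2^{-\kappa}\delta\,N(u_+;\xi_0,r).
\end{equation}
The theorem follows by taking $F=\|f\|_{L^\infty(B_r)}$, because
$\frac Q{p\kappa}=\frac{(p-1)Q}{sp^2}$ and
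$\Tail(u_+;\xi_0,r)\le2^\kappa\Tail(u_+;\xi_0,r/2)$.
\end{proof}

\section{Proof of the H\"older continuity}\label{sec:holder}

Let $u$ be a weak solution, let $B_{2r}(\xi_0)\subset\Omega$, and put
$F:=\|f\|_{L^\infty(B_{2r})}$, which we may assume finite. All balls are
centered at $\xi_0$, and we omit the center from the notation. Given $\e>0$, we
call a closed interval $I$ of length $\omega>0$ \emph{admissible at radius}
$\rho\in(0,r]$ if
\[
u\in I\ \text{ a.e. in }B_\rho\qquad\text{and}\qquad
N\big(\dist(u,I);\rho\big)\le\e\omega .
\]
The second condition carries the tail from one scale to the next.

\begin{lemma}\label{lem:osc}
There are $\e,\tau\in(0,1/4]$, depending only on $n,s,p,\Lambda$, with
$\tau^\kappa\le1/2$ and with the following property. If an interval of length
$\omega$ is admissible at radius $\rho$, then some interval of length
$(1-\e/2)\omega$ is admissible at radius $\tau\rho$.
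\end{lemma}

\begin{proof}
Let $I=[m-\omega,m]$ be admissible at radius $\rho$. Replacing $(u,f,I)$ by
$(-u,-f,-I)$ if necessary, we may assume that
$|B_\rho\cap\{u>m-\omega/2\}|\le\frac12|B_\rho|$. Put $k:=m-\e\omega$ and
$w:=(u-k)_+$. Then $w\le\dist(u,I)+\e\omega$ in $\h$. Hence $w\le\e\omega$ in
$B_\rho$ and, by~\eqref{eq:addconst}, $N(w;\rho)\le c\e\omega$.

Since $\e\le1/4$, Lemma~\ref{lem:key} applies with $h=\omega/4$ and $\nu=1/2$.
It gives $\fint_{B_{\rho/2}}w\le c\e^p\omega$, and so
\[
A(w;\rho/2)^p\le(\e\omega)^{p-1}\fint_{B_{\rho/2}}w\dd\xi
\le c\,\e^{p-1}(\e\omega)^p .
\]
We apply~\eqref{eq:sup} to $u-k$ in $B_{\rho/2}$ and use~\eqref{eq:half}:
\[
\sup_{B_{\rho/4}}(u-k)\le c\Big(\delta^{-\frac Q{p\kappa}}\e^{\frac{p-1}p}
+\delta\Big)\e\omega\le\frac{\e\omega}2 ,
\]
where the last inequality holds if we fix first $\delta$ and then $\e$ small
enough.

Let $I':=[m-\omega,m-\e\omega/2]$ and $v:=\dist(u,I')$. We have shown that $v=0$
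in $B_{\rho/4}$, and clearly $v\le\dist(u,I)+\e\omega$ in $\h$. For
$\tau\le1/4$, the definition of $N$, \eqref{eq:half} and~\eqref{eq:addconst}
give
\[
N(v;\tau\rho)=(4\tau)^\kappa N(v;\rho/4)\le c\,\tau^\kappa\e\omega .
\]
For small $\tau$ this is at most $\e\omega/2\le\e|I'|$. Thus $I'$ is admissible
at radius $\tau\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $M:=\Tail(u;r)+A(u;2r)+r^\kappa F^{1/(p-1)}$; we may assume $M>0$. By
Theorem~\ref{thm:bdd}, applied to $\pm u$ in $B_{2r}$ with $\delta=1$, there is
$C=C(n,s,p,\Lambda)\ge1/\e$ such that $|u|\le CM$ in $B_r$. The interval
$I=[-CM,CM]$ is admissible at radius $r$: the function $\dist(u,I)$ vanishes in
$B_r$ and is at most $|u|$ elsewhere, so that $N(\dist(u,I);r)\le M\le\e|I|$.

Define $\alpha>0$ by $\tau^\alpha=1-\e/2$. Then $\tau^\alpha>1/2\ge\tau^\kappa$,
so $\alpha<\kappa=sp/(p-1)$. By Lemma~\ref{lem:osc} and induction,
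\[
\osc_{B_{\tau^jr}}u\le2CM\,\tau^{j\alpha}\qquad\text{for all }j\ge0 .
\]
Given $\rho\in(0,r)$, choose $j$ with $\tau^{j+1}r<\rho\le\tau^jr$. Then
$\osc_{B_\rho}u\le2C\tau^{-\alpha}(\rho/r)^\alpha M$, which is the required
estimate.

If $\xi_0$ varies in a compact subset of $\Omega$ and $r$ is small and fixed,
then $M$ stays bounded. Since
$|u(\xi)-u(\eta)|\le\osc_{B_{2d(\xi,\eta)}(\xi)}u$ for distinct Lebesgue points
$\xi,\eta$, the function $u$ has a locally $\alpha$-H\"older continuous
representative in $\Omega$.
\end{proof}

\end{document}
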